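\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\title[The intersection of two copies]{Two copies of a self-similar set;\\ a short proof of the intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^d$ be a self-similar set with the strong separation condition and let $\mu$ be any self-similar measure on it. We give a short proof of the following results of Elekes, Keleti and M\'ath\'e.
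\begin{itemize}
\item \emph{(Non-stability)} For some $c<1$, every similitude $g$ with $\mu(K\cap g(K))\ge c$ satisfies $K\subset g(K)$.
\item \emph{(Measure and topology)} For every similitude $g$, the set $K\cap g(K)$ has the same measure as its interior relative to $K$.
\end{itemize}
The method also gives their theorems on small perturbations and on isometric copies of self-affine sets.
\end{abstract}

\maketitle

\section{Introduction}

A Cantor set can rarely have a large intersection with a copy of itself, or be mapped into itself, except for an evident reason. Results of this kind are due to Feng and Wang \cite{FW}, Feng, Huang and Rao \cite{FHR}, Algom \cite{A}, Xiao \cite{X} and Hu, Ruan and Xiao \cite{HRX}, among others. When the size of the intersection is its self-similar measure, the basic theorem is that of Elekes, Keleti and M\'ath\'e \cite{EKM}. The aim of this note is to simplify its proof.

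We use nothing from \cite{EKM} without proof. Beyond compactness, the argument needs two classical facts: the martingale convergence theorem, and the positivity and finiteness of the Hausdorff measure of a separated self-similar set.

\subsection{Self-similar sets}

Let $K\subset\R^d$ be self-similar with the strong separation condition, and let $\mu$ be a self-similar measure with arbitrary positive weights. In Section~\ref{similar} we show (Theorem~\ref{gap}) that there is a $c<1$ such that $\mu(K\cap g(K))\ge c$ forces $K\subset g(K)$ for every similitude $g$. It follows (Theorem~\ref{pos}) that $K\cap g(K)$ has positive measure exactly when it has nonempty interior in $K$. These are Theorems 4.1 and 4.5 of \cite{EKM}.

The original proof, which is the only one we know of, has three stages. First it treats maps near the identity, using Brouwer's fixed point theorem, the fact that proper affine subspaces are null, and a stopping-time partition of $K$. From this it derives non-stability for Hausdorff measure. Finally it shows that a similar copy of $K$ inside $K$ has interior points, and applies the first stage again, inside that interior, to pass to $\mu$.

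Our proof has no preliminary version of the theorem, either for maps near the identity or for Hausdorff measure. We see directly, from a density point and an extreme point, that the similitudes mapping $K$ into itself are isolated. One induction along a nested sequence of pieces then gives the theorem for all similitudes and for $\mu$ itself.

Several ingredients come from \cite{EKM}: magnifying a small perturbation, rescaling to a compact family of maps, and deducing Theorem~\ref{pos} from Theorem~\ref{gap} by density. The statement of our Proposition~\ref{finite}, and the idea that Hausdorff measure is responsible for it, are also there (Proposition 4.3 and Lemma 4.8). What is new is the direct proof of that proposition and the induction that leads from it to the theorem. Blowing up at density points is a familiar tool for Cantor sets, see \cite{CP,FHR}. Renormalization of nearby embeddings is used in \cite{AHW}, and a related discreteness theorem for diffeomorphisms is proved in \cite{FN}.

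\subsection{Self-affine sets}

Theorems 3.2 and 3.5 of \cite{EKM} give non-stability for strongly separated self-affine sets, under affine maps near the identity and under isometries. Deng and Wang \cite{DW} extended the perturbation result to totally disconnected sets with the weak separation condition. Our main proof does not need these theorems, but the same induction proves the two from \cite{EKM} quickly, and we include this in Section~\ref{affine}. The results of \cite{EKM} on Sierpi\'nski sponges and on invariant extensions of measures are not treated here.

\section{Notation and basic facts}

\subsection{Pieces and measures}

Throughout, $K\subset\R^d$ is a nonempty compact set which is the disjoint union of $\phi_1(K),\dots,\phi_m(K)$, where $m\ge2$ and the $\phi_i$ are injective affine contractions. Such a $K$ is \emph{self-affine with the strong separation condition}. It is \emph{self-similar} if the $\phi_i$ are similitudes. We scale so that $\diam K=1$, and we write $fg$ for $f\circ g$.

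For a word $I=i_1\dots i_n$, possibly empty, let $\phi_I=\phi_{i_1}\cdots\phi_{i_n}$. We call $K_I=\phi_I(K)$ a \emph{piece of generation $n$}. The pieces are relatively open and form a base for the topology of $K$.

Given positive weights $p_1,\dots,p_m$ with sum $1$, the corresponding \emph{self-affine} (or \emph{self-similar}) \emph{measure} is the Borel probability measure $\mu$ on $K$ with $\mu(\phi_i(B))=p_i\mu(B)$ for all Borel sets $B\subset K$. We fix such a $\mu$ and put $p=\min p_i$.

Let $\nu$ be any measure of this type and let $A\subset K$ be a Borel set. A point $x\in A$ is a \emph{$\nu$-density point} of $A$ if $\nu(A\cap P)/\nu(P)\to1$ as the piece $P\ni x$ shrinks to $x$. By the martingale convergence theorem \cite[\S14.2]{W}, $\nu$-almost every point of $A$ is such a point.

\subsection{Affine maps}

We identify affine maps of $\R^d$ that agree on $K$. They then form a finite-dimensional space with the norm $\|v\|=\max_{x\in K}|v(x)|$. The Lipschitz constant on $K$ is a seminorm on this space, so there is a $C>0$ such that
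\begin{equation}\label{lip}
|v(x)-v(y)|\le C\|v\|\,|x-y|\qquad(v\text{ affine},\ x,y\in K).
\end{equation}
Fix $N\ge1$ so that all pieces of generation $N$ have diameter less than $1/C$.

\begin{lemma}\label{zeros}
If an affine map $v$ has a zero in every piece of generation $N$, then $v=0$.
\end{lemma}

\begin{proof}
Otherwise \eqref{lip} would give $|v(x)|<\|v\|$ for every $x\in K$.
\end{proof}

\subsection{The loss of a map}

For an affine map $f$ let
\[
L(f)=\mu\{x\in K: f(x)\notin K\}.
\]
Thus $\mu(K\cap g(K))=1-L(g^{-1})$ for invertible $g$.

\begin{lemma}\label{loss}
Let $f$ and $f_n$ be affine maps and let $\eps>0$.
\begin{enumerate}
\item[(i)] If $f_n\to f$ and $L(f_n)\to0$, then $f(K)\subset K$.
\item[(ii)] If $L(f)\le\eps p^N$, then every piece of generation $N$ contains a point $x$ such that $L(f\phi_J)\le\eps$ whenever $x\in K_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\in K$ and $f(x)\notin K$, then some piece $P\ni x$ has $f_n(P)\cap K=\emptyset$ for all large $n$. Hence $L(f_n)\ge\mu(P)>0$ for these $n$.

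(ii) For every word $J$ we have $L(f\phi_J)=\sum_i p_iL(f\phi_{Ji})$. So $L(f\phi_J)\le\eps$ for all words of length at most $N$, and every word $J$ has an extension $Ji$ with $L(f\phi_{Ji})\le L(f\phi_J)$. Start from the given piece, keep choosing such extensions, and let $x$ be the common point of the pieces obtained.
\end{proof}

\section{Self-similar sets with the strong separation condition}\label{similar}

In this section $K$ is self-similar. We prove non-stability first.

\begin{theorem}\label{gap}
Let $K\subset\R^d$ be a self-similar set with the strong separation condition and let $\mu$ be a self-similar measure on $K$. There is a $c<1$ such that every similitude $g$ satisfies $\mu(K\cap g(K))<c$ or $K\subset g(K)$.
\end{theorem}

Call a similitude $h$ an \emph{embedding} if $h(K)\subset K$. The plan is as follows. Embeddings are isolated, so a similitude $f$ of small loss lies near exactly one embedding $h$. As we zoom in on a point given by Lemma~\ref{loss}(ii), the loss stays small, and uniqueness forces $f$ to stay near the same $h$ at every scale. So $f$ and $h$ agree at this point, and there are enough such points to give $f=h$.

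Let $r(f)=\diam f(K)$ be the ratio of a similitude $f$. Put $\rho=\min_i r(\phi_i)$ and $\delta=\min_{i\ne j}\dist(K_i,K_j)$. Every piece $P$ satisfies
\begin{equation}\label{sep}
\dist(P,K\setminus P)\ge\delta\diam P.
\end{equation}
Note that for $0<a\le b$ the similitudes $f$ with $a\le r(f)\le b$ and $f(K)\cap K\neq\emptyset$ form a compact set.

If $\sum_i r(\phi_i)^s=1$, then the $s$-dimensional Hausdorff measure of $K$ is positive and finite \cite[\S5.3]{H}. Let $\nu$ be its restriction to $K$, normalized to have mass $1$. Then $\nu$ is the self-similar measure with weights $r(\phi_i)^s$, and $\nu(h(P))>0$ for every embedding $h$ and every piece $P$.

If $x$ is a $\nu$-density point of $A$, then
\begin{equation}\label{fill}
\max_{y\in P}\dist(y,A\cap P)=o(\diam P)\qquad\text{as the piece $P\ni x$ shrinks to $x$}.
\end{equation}
Indeed, once $\nu(A\cap P)/\nu(P)>1-\rho^{sk}$, the set $A$ meets every piece lying $k$ generations below $P$.

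\begin{proposition}\label{finite}
For each $a>0$ there are only finitely many embeddings of ratio at least $a$.
\end{proposition}

\begin{proof}
These embeddings form a compact set. So it suffices to show that if embeddings $f_n$ converge to an embedding $h$, then $v_n=f_n-h$ is zero for large $n$. In each piece of generation $N$ choose a point $z$ such that $x=h(z)$ is a $\nu$-density point of $h(K)$. By Lemma~\ref{zeros} we need only show, for each of these finitely many $z$, that $t_n=v_n(z)$ is zero for large $n$.

Suppose not, and pass to a subsequence with $0<2|t_n|\le\delta$. Let $P_n$ be the smallest piece containing $x$ with $\delta\diam P_n\ge2|t_n|$. By minimality, $\diam P_n\le 2|t_n|/(\delta\rho)\to0$. Let $y_n$ be a point of $P_n$ at which $\langle\,\cdot\,,t_n\rangle$ is largest. Then
\begin{equation}\label{out}
\dist(y_n+t_n,K)\ge|t_n|,
\end{equation}
because the distance to $P_n$ is at least $|t_n|$ by the choice of $y_n$, and the distance to $K\setminus P_n$ is at least $2|t_n|-|t_n|$ by \eqref{sep}.

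By \eqref{fill} there are points $w_n\in K$ with $h(w_n)\in P_n$ and $h(w_n)=y_n+o(|t_n|)$. As $h(z)\in P_n$ too, we have $|w_n-z|=O(|t_n|)$. Since $\|v_n\|\to0$, inequality \eqref{lip} gives $v_n(w_n)=t_n+o(|t_n|)$. Therefore
\[
f_n(w_n)=h(w_n)+v_n(w_n)=y_n+t_n+o(|t_n|).
\]
But $f_n(w_n)\in K$, which contradicts \eqref{out}.
\end{proof}

We say that an embedding $h$ is \emph{$\eta$-close} to a similitude $f$ if $\|f-h\|\le\eta\, r(f)$.

\begin{proposition}\label{close}
\begin{enumerate}
\item[(i)] There is an $\eta>0$ such that every similitude has at most one $\eta$-close embedding.
\item[(ii)] For every $\eta>0$ there is an $\eps>0$ such that every similitude $f$ with $L(f)\le\eps$ has an $\eta$-close embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we may take $\eta\le1/4$, and it is enough to consider maps $f$ with $r(f)\ge\delta/2$. Indeed, if $r(f)<\delta/2$, then the closed $r(f)/4$-neighbourhood of $f(K)$ has diameter less than $\delta$, so its intersection with $K$ lies in a single $K_j$. Hence $L(\phi_j^{-1}f)=L(f)$, and $h\mapsto\phi_j^{-1}h$ maps the embeddings $\eta$-close to $f$ bijectively onto those $\eta$-close to $\phi_j^{-1}f$. Finitely many such replacements bring the ratio up to at least $\delta/2$.

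(i) If $h$ is $\eta$-close to $f$, then $1\ge r(h)\ge(1-2\eta)r(f)\ge r(f)/2\ge\delta/4$. So any two such embeddings are within $2\eta\,r(f)\le4\eta$ of each other, and both belong to the finite set of embeddings of ratio at least $\delta/4$. For small $\eta$ they must coincide.

(ii) Otherwise there are similitudes $f_n$ with $r(f_n)\ge\delta/2$ and $L(f_n)\to0$ that have no $\eta$-close embedding. Once $L(f_n)<p$, the map $f_n$ sends a point of $K_1$ and a point of $K_2$ into $K$, so $r(f_n)\le1/\delta$. Hence a subsequence converges to a similitude $h$. By Lemma~\ref{loss}(i), $h$ is an embedding, and it is $\eta$-close to the late terms of the subsequence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Take $\eta$ from Proposition~\ref{close}(i), and take $\eps$ from Proposition~\ref{close}(ii) applied to $\rho\eta$. We show that $c=1-\eps p^N$ works. Suppose that $\mu(K\cap g(K))\ge c$. Then $f=g^{-1}$ has $L(f)\le\eps p^N$, so some embedding $h$ is $\rho\eta$-close to $f$.

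Let $x$ be a point given by Lemma~\ref{loss}(ii). We claim that
\[
h\phi_J\text{ is $\rho\eta$-close to }f\phi_J\quad\text{whenever }x\in K_J.
\]
This holds for the empty word. If it holds for $J$ and $x\in K_{Ji}$, then
\[
\|f\phi_{Ji}-h\phi_{Ji}\|\le\|f\phi_J-h\phi_J\|\le\rho\eta\,r(f\phi_J)\le\eta\,r(f\phi_{Ji}).
\]
So $h\phi_{Ji}$ is the unique embedding $\eta$-close to $f\phi_{Ji}$. Since $L(f\phi_{Ji})\le\eps$, some embedding is even $\rho\eta$-close to $f\phi_{Ji}$, and by uniqueness it is $h\phi_{Ji}$. The claim follows by induction.

The claim gives $|f(x)-h(x)|\le\rho\eta\,r(f)\diam K_J$ for all pieces $K_J\ni x$, so $f(x)=h(x)$. There is such an $x$ in every piece of generation $N$, so $f=h$ on $K$ by Lemma~\ref{zeros}. Hence $f(K)\subset K$, that is, $K\subset g(K)$.
\end{proof}

The second result is now immediate.

\begin{theorem}\label{pos}
Let $K$ and $\mu$ be as in Theorem~\ref{gap} and let $g$ be a similitude. Then
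\[
\mu\big(\inter_K(K\cap g(K))\big)=\mu(K\cap g(K)),
\]
where $\inter_K$ denotes interior relative to $K$. In particular, $\mu(K\cap g(K))>0$ if and only if $\inter_K(K\cap g(K))\ne\emptyset$.
\end{theorem}

\begin{proof}
Each $\mu$-density point of $K\cap g(K)$ lies in a piece $K_I$ with
\[
c\le\frac{\mu(K_I\cap g(K))}{\mu(K_I)}=\mu\big(K\cap\phi_I^{-1}g(K)\big).
\]
Theorem~\ref{gap}, applied to $\phi_I^{-1}g$, gives $K_I\subset g(K)$. Thus almost every point of $K\cap g(K)$ is an interior point. The last assertion follows because every piece has positive measure.
\end{proof}

\section{Self-affine sets with the strong separation condition}\label{affine}

Now let $K$ and $\mu$ be self-affine. Applied to $f=g^{-1}$, the next theorem says that $\mu(K\cap g(K))$ is bounded away from $1$ when $g$ is near the identity but differs from it on $K$. This is Theorem 3.2 of \cite{EKM}.

\begin{theorem}\label{local}
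There are $\eta,\eps_0>0$ such that every affine map $f$ with $\|f-\id\|\le\eta$ and $L(f)\le\eps_0$ is the identity on $K$.
\end{theorem}

\begin{proof}
Let $\eta>0$ be less than the distance between any two different pieces of generation $N$, and let $W=\{f:\|f-\id\|\le\eta\}$. For $f\in W$ we have $f(P)\cap K\subset P$ for all pieces $P$ of generation at most $N$.

The identity is the only $f\in W$ with $f(K)\subset K$. Indeed, if $v=f-\id\ne0$, choose $z\in K$ so that $t=v(z)$ has length $\|v\|$. On the piece $P\ni z$ of generation $N$ we have $|v-t|<|t|$ by \eqref{lip}, hence $\langle v,t\rangle>0$. So a point of $P$ maximizing $\langle\,\cdot\,,t\rangle$ is mapped out of $P$, and thus out of $K$.

Let $M$ be a common Lipschitz constant of the maps $\phi_i^{-1}$. Since $W$ is compact, Lemma~\ref{loss}(i) now gives an $\eps>0$ such that every $f\in W$ with $L(f)\le\eps$ satisfies $\|f-\id\|\le\eta/M$. For such $f$, each $\phi_i^{-1}f\phi_i$ is again in $W$.

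Put $\eps_0=\eps p^N$. Let $f\in W$ with $L(f)\le\eps_0$, let $x$ be a point given by Lemma~\ref{loss}(ii), and write $f_J=\phi_J^{-1}f\phi_J$. We claim that $f_J\in W$ and $f(K_J)\cap K\subset K_J$ whenever $x\in K_J$. This holds for the empty word. If it holds for $J$, then $L(f_J)=L(f\phi_J)\le\eps$, so $f_{Ji}\in W$, and
\[
f(K_{Ji})\cap K=\phi_J\big(f_J(K_i)\cap K\big)\subset K_{Ji}.
\]
This proves the claim. Hence $|f(x)-x|\le\eta\operatorname{Lip}(\phi_J)$ for all $K_J\ni x$, so $f(x)=x$. Lemma~\ref{zeros} finishes the proof.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.5]{EKM}}]
There is a $c<1$ such that every isometry $g$ satisfies $\mu(K\cap g(K))<c$ or $g(K)=K$.
\end{corollary}

\begin{proof}
We argue as in \cite{EKM}. Otherwise there are isometries $f_n$ with $f_n(K)\ne K$ and $L(f_n)\to0$, and we may assume that they converge to an isometry $h$. Lemma~\ref{loss}(i) gives $h(K)\subset K$. An isometry of a compact metric space into itself is onto, so $h(K)=K$. Then $h^{-1}f_n\to\id$ and $L(h^{-1}f_n)=L(f_n)\to0$. By Theorem~\ref{local}, $f_n(K)=h(K)=K$ for large $n$, a contradiction.
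\end{proof}

\section{Concluding remarks}

The proofs in Section~\ref{similar} never use the exact scaling of Hausdorff measure under an embedding, only that the images of pieces have positive measure. For this reason they also apply to affine copies of a self-similar set.

Fix $\Lambda\ge1$. In place of similitudes take the invertible affine maps whose linear part $T$ satisfies $\|T\|_{\mathrm{op}}\|T^{-1}\|_{\mathrm{op}}\le\Lambda$, and put $r(f)=\|T\|_{\mathrm{op}}$. This class is closed under inversion and under composition with similitudes, and $r(f)/\Lambda\le\diam f(K)\le r(f)$. Only the constants in Proposition~\ref{close} change. We take $\eta\le1/(4\Lambda)$. The bounds in part (i) become $r(h)\ge\delta/(4\Lambda)$ and $r(f)\le2\Lambda$, and the bound in part (ii) becomes $r(f_n)\le\Lambda/\delta$.

So Theorem~\ref{gap} holds for this class with $c$ depending on $\Lambda$, and Theorem~\ref{pos} holds for every invertible affine map $g$. Likewise, by Proposition~\ref{finite}, the invertible affine maps sending a strongly separated self-similar set into itself have only countably many restrictions to it. In the plane, Algom \cite{A} proved that these maps form a set of dimension zero, and suggested that it might be countable.

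As in \cite{EKM}, the constant $c$ is obtained by compactness, and the proof gives no explicit value for it.

\end{document}
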